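\documentclass[twoside,leqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\numberwithin{equation}{section}
\newcommand{\mz}{\mathbb{Z}}
\newcommand{\Nm}{\mathcal{N}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\sumstar}{\sideset{}{^*}\sum}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}

\begin{document}

\title{The quartic large sieve without recursion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the large sieve inequality of Gao and Zhao for quartic residue symbols, in a slightly stronger form. A single fourth moment estimate takes the place of the recursive argument used in earlier proofs.
\end{abstract}

\maketitle

\section{Introduction}

The large sieve, which goes back to J. V. Linnik \cite{Lin}, is inefficient in its classical form for families as thin as the characters of a fixed order. For quadratic characters, the essentially optimal inequality is due to D. R. Heath-Brown \cite[Theorem 1]{HB1}:
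\begin{equation*}
\sumstar_{m\le M}\Big|\sumstar_{n\le N}a_n\leg{n}{m}\Big|^2\ll_\varepsilon (MN)^{\varepsilon}(M+N)\sumstar_{n\le N}|a_n|^2,
\end{equation*}
the variables being odd, positive and square-free. He later treated the cubic symbol \cite[Theorem 2]{HB2}, with an additional term $(MN)^{2/3}$, and S. Baier and M. P. Young \cite{BY} used this to study cubic Dirichlet characters.

The quartic analogue is the main theorem of P. Gao and L. Zhao \cite[Theorem 1.1]{GZ}:
\begin{equation}\label{GZbound}
\sumstar_{\Nm(m)\le M}\Big|\sumstar_{\Nm(n)\le N}a_n\leg{n}{m}_4\Big|^2
\ll_\varepsilon (MN)^{\varepsilon}\left(M+N+(MN)^{3/4}\right)\sum_{\Nm(n)\le N}|a_n|^2 .
\end{equation}
From now on, $\Nm$ is the norm on $\mz[i]$, and an asterisk restricts a sum to square-free Gaussian integers congruent to $1$ modulo $(1+i)^3$. V. Blomer, L. Goldmakher and B. Louvel \cite[Theorem 1.3]{BGL} replaced $(MN)^{3/4}$ by $(MN)^{2/3}$. Recently A. de Faveri \cite[Theorem 1.1]{dF} replaced it by $M^{3/4}N^{1/2}+M^{1/2}N^{3/4}$, which is optimal by his work with A. Dunn and J. Hoffstein \cite[Theorem 1.2]{DDH}.

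All of these upper bounds rest on Heath-Brown's recursion, in which Poisson summation and reciprocity are applied an unbounded number of times as $\varepsilon\to0$. In the quadratic case Y. Jiang, Y.-K. Lau and Z. Tang \cite{JLT} have just avoided the recursion by a positivity argument. Their conclusion, the bound $M+N$, is however false for quartic symbols by \cite{DDH}.

The purpose of this paper is to prove \eqref{GZbound} directly. We obtain a little more.

\begin{theorem}\label{mainthm}
For all $M,N\ge1$, all $\varepsilon>0$ and all complex numbers $a_n$,
\begin{equation}\label{main}
\sumstar_{\Nm(m)\le M}\Big|\sumstar_{\Nm(n)\le N}a_n\leg{n}{m}_4\Big|^2
\ll_\varepsilon (MN)^{\varepsilon}\left(M+N+\min\{M^{1/2}N,MN^{1/2}\}\right)\sumstar_{\Nm(n)\le N}|a_n|^2 .
\end{equation}
\end{theorem}

The two terms in the minimum have geometric mean $(MN)^{3/4}$, so \eqref{main} implies \eqref{GZbound} for all $M$ and $N$. It does not reach the bounds of \cite{BGL, dF}.

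The proof has three steps. Poisson summation turns the trivial bound into $M+N^2$. Applied to the square of a character sum, this gives $M^{1/2}(M+N)$, even when $m$ is not required to be square-free. The same Poisson lemma then turns this into $M+M^{1/2}N$ for $M\ge N$. Along with the recursion, we dispense with the lemma that lengthens a dyadic range, the factorization $m=ab^2c^3d$ with its case analysis, and the P\'olya--Vinogradov estimate used in \cite{GZ}. Quartic reciprocity is the only substantial arithmetic result that we quote.

The individual tools are not new. Our norms and the three lemmas of Section \ref{strategy} are variants of those in \cite{HB1, HB2, GZ}. Lengthening a character sum by raising it to a power is a classical device; see \cite[Section 21]{FI} for an instance over $\mz[i]$. The closest precedent is in \cite{BY} and \cite[Sections 6 and 7]{GZ}, where H\"older's inequality, the removal of square factors and Poisson summation are applied in turn to Dirichlet characters. There, these steps start from a bound supplied by the recursion. Our observation is that, applied to the residue symbol itself, they make the recursion unnecessary.

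We do not revisit the application to quartic Dirichlet characters in \cite[Theorem 1.2]{GZ}. It calls on \eqref{GZbound} only once, for the square of the symbol, and our proof covers that case too (see the end of Section \ref{final}).

\subsection{Notations} We keep to the following conventions.\\
$\psi(z)=\exp(2\pi i\,\Re z)$ for complex $z$, and $\|a\|^2=\sum_n|a_n|^2$.\\
$\mu$ and $\tau$ are the M\"obius and divisor functions on ideals of $\mz[i]$, so that $\tau(n)\ll\Nm(n)^\varepsilon$.\\
$\varepsilon$ is an arbitrary number in $(0,1]$, on which implied constants may depend.

\section{Preliminaries}

\subsection{The quartic symbol}
A Gaussian integer is \emph{primary} if it is congruent to $1$ modulo $(1+i)^3$. Each ideal prime to $2$ has exactly one primary generator, and divisors of primary elements will always be taken primary. For a primary prime $\varpi$, let $\chi_\varpi(m)=\leg{m}{\varpi}_4$ be the element of $\{0,\pm1,\pm i\}$ congruent to $m^{(\Nm(\varpi)-1)/4}$ modulo $\varpi$. We define $\chi_n(m)=\leg{m}{n}_4$ for all primary $n$ by multiplicativity, with $\chi_1$ identically $1$.

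Put $\nu(n)=(\Nm(n)-1)/4$. For primary $m$ and $n$ we have
\begin{equation}\label{recip}
\chi_n(m)=(-1)^{\nu(m)\nu(n)}\chi_m(n),\qquad \chi_n(-1)=(-1)^{\nu(n)}.
\end{equation}
The first formula is the quartic reciprocity law \cite[Chapter 9]{IR}, both sides being zero if $(m,n)\neq1$. The second follows from the definition. The parity of $\nu(n)$ depends only on whether $\Nm(n)$ is $1$ or $5$ modulo $8$.

\subsection{Gauss sums}
For primary square-free $n$, put
\[
g(k,n)=\sum_{x\bmod n}\chi_n(x)\psi\left(\frac{kx}{n}\right),\qquad g(n)=g(1,n).
\]
As usual for a primitive character, we have for all $k\in\mz[i]$
\begin{equation}\label{gauss}
g(k,n)=\overline{\chi}_n(k)g(n),\qquad |g(n)|^2=\Nm(n).
\end{equation}
Indeed, if $(k,n)=1$ the first formula is a change of variable. If a prime $\varpi$ divides $(k,n)$, we replace $x$ by $xy$, where $y\equiv1\bmod n/\varpi$ and $\chi_\varpi(y)\ne0,1$, and find that $g(k,n)=0$. The second formula follows from the first and Parseval's identity.

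\section{Strategy for the proof of Theorem \ref{mainthm}}\label{strategy}

For real $M,N\ge1$, define
\begin{align*}
\B_1(M,N)&=\sup_{\|a\|=1}\ \sumstar_{\Nm(m)\le M}\Big|\sumstar_{\Nm(n)\le N}a_n\chi_n(m)\Big|^2,\\
\B_2(M,N)&=\sup_{\|a\|=1}\ \sum_{0<\Nm(m)\le M}\Big|\sumstar_{\Nm(n)\le N}a_n\chi_n(m)\Big|^2 .
\end{align*}
In $\B_2$, the variable $m$ runs over all Gaussian integers in the stated range. Both norms are non-decreasing in $M$ and in $N$, and trivially
\begin{equation}\label{trivial}
\B_1(M,N)\le\B_2(M,N)\ll MN .
\end{equation}
A matrix and its transpose have the same operator norm. Hence $\B_j(M,N)$ is also the best constant in the dual inequality
\begin{equation}\label{dual}
\sumstar_{\Nm(n)\le N}\Big|\sum_m b_m\chi_n(m)\Big|^2\le\B_j(M,N)\|b\|^2,
\end{equation}
where $m$ has the same range as in the definition of $\B_j(M,N)$.

\begin{lemma}\label{symmetry}
For $M,N\ge1$, the inequality $\B_1(M,N)\le2\B_1(N,M)$ holds.
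\end{lemma}

\begin{proof}
Split the sum over $m$ in the definition of $\B_1(M,N)$ according to the parity of $\nu(m)$. In each part, \eqref{recip} gives $\chi_n(m)=\pm\chi_m(n)$ with a sign depending only on $n$. We absorb this sign into $a_n$, and \eqref{dual} bounds each part by $\B_1(N,M)$.
\end{proof}

\begin{lemma}\label{squares}
For $M,N\ge1$,
\[
\B_2(M,N)\le8\sum_{0<\Nm(\ell)\le M^{1/2}}\B_1\left(\frac{M}{\Nm(\ell)^2},N\right).
\]
\end{lemma}

\begin{proof}
Every $m\ne0$ can be written as $w\ell^2m'$, where $m'$ is primary and square-free and $w$ is one of the eight associates of $1$ and $1+i$. Fix $w$ and $\ell$, absorb $\chi_n(w\ell^2)$ into $a_n$, and sum over $m'$.
\end{proof}

The third lemma contains all the analysis that we need.

\begin{lemma}\label{transfer}
Fix $\theta\in[1/2,1]$, and suppose that for every $\varepsilon$,
\begin{equation}\label{hyp}
\B_2(M,N)\ll M^{\theta}(M+N)^{1+\varepsilon}\qquad(M,N\ge1).
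\end{equation}
Then for every $\varepsilon$,
\begin{equation*}
\B_2(M,N)\ll N^{\varepsilon}\left(M+M^{1-\theta}N^{2\theta}\right)\qquad(M\ge N\ge1).
\end{equation*}
\end{lemma}

We prove this in Section \ref{poissonsection}. In Section \ref{final} we apply it twice, with $\theta=1$ and with $\theta=1/2$.

\section{Proof of Lemma \ref{transfer}}\label{poissonsection}

We first record the form of Poisson summation to be used.

\begin{lemma}\label{poisson}
Let $r,s$ be primary, square-free and coprime, with $\Nm(r)\equiv\Nm(s)\bmod 8$. Then for $X>0$,
\[
\sum_{m\in\mz[i]}\chi_r(m)\overline{\chi}_s(m)e^{-\pi\Nm(m)/X}
=X\,\frac{g(r)\overline{g(s)}}{\Nm(rs)}\sum_{k\in\mz[i]}\overline{\chi}_r(k)\chi_s(k)e^{-\pi X\Nm(k)/\Nm(rs)}.
\]
\end{lemma}

\begin{proof}
The lattice $\mz[i]$ is self-dual for the pairing $\Re(zw)$. Poisson summation therefore gives
\[
\sum_{m\equiv x\bmod rs}e^{-\pi\Nm(m)/X}=\frac{X}{\Nm(rs)}\sum_{k\in\mz[i]}\psi\left(\frac{kx}{rs}\right)e^{-\pi X\Nm(k)/\Nm(rs)}.
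\]
Multiply by $\chi_r(x)\overline{\chi}_s(x)$ and sum over $x$. Writing $x=us-vr$, with $u$ modulo $r$ and $v$ modulo $s$, we find
\[
\sum_{x\bmod rs}\chi_r(x)\overline{\chi}_s(x)\psi\left(\frac{kx}{rs}\right)=\chi_r(s)\overline{\chi}_s(-r)\,g(k,r)\overline{g(k,s)}.
\]
Since $\nu(r)\equiv\nu(s)\bmod2$, we have $\chi_r(s)\overline{\chi}_s(-r)=1$ by \eqref{recip}. Now apply \eqref{gauss}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{transfer}]
Let $M\ge N\ge1$, and let $(a_n)$ be supported on primary square-free $n$ with $\Nm(n)\le N$. At the cost of a factor $2$, we may assume that $\Nm(n)$ is constant modulo $8$ on the support. By positivity it is enough to bound
\[
S=\sum_{m\in\mz[i]}e^{-\pi\Nm(m)/M}\Big|\sum_na_n\chi_n(m)\Big|^2 .
\]
Open the square and write the two values of $n$ as $dr$ and $ds$, with $(r,s)=1$. We insert $|\chi_d(m)|^2=\sum_{h\mid(d,m)}\mu(h)$ and replace $m$ by $hm$. This gives
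\begin{equation}\label{gcd}
S=\sumstar_{\Nm(d)\le N}\ \sum_{h\mid d}\mu(h)T(d,h),
\end{equation}
where, with $b_r=a_{dr}\chi_r(h)$ and $X=M/\Nm(h)$,
\[
T(d,h)=\sum_{(r,s)=1}b_r\overline{b}_s\sum_{m\in\mz[i]}\chi_r(m)\overline{\chi}_s(m)e^{-\pi\Nm(m)/X}.
\]
Fix $d$ and $h$, and put
\[
R=N/\Nm(d),\qquad K=R^2/X .
\]
Then $1\le R\le X\le M$, and so $K\le R$. On the support of $(b_r)$, the norm $\Nm(r)$ is at most $R$ and is constant modulo $8$. Thus Lemma \ref{poisson} applies to the sum over $m$. The term $k=0$ vanishes unless $r=s=1$, so that
\begin{equation}\label{blocks}
T(d,h)=X|b_1|^2+\sum_{L=1,2,4,\dots}T_L,
\end{equation}
where $T_L$ is the contribution of $L/2<\Nm(k)\le L$.

To separate $r$, $s$ and $k$ in $T_L$, we write the condition $(r,s)=1$ as $\sum_{f\mid(r,s)}\mu(f)$ and use
\[
e^{-y}=\frac1{2\pi i}\int_{\Re z=\sigma}\Gamma(z)y^{-z}\,\dif z\qquad(y>0),
\]
with $\sigma\in\{1/2,4\}$ to be chosen. We obtain
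\[
T_L=\frac{X}{2\pi i}\int_{\Re z=\sigma}\Gamma(z)\sum_f\mu(f)\sum_{L/2<\Nm(k)\le L}\left(\frac{K}{\pi\Nm(k)}\right)^{z}\,\overline{C_f(k,\overline z)}\,C_f(k,z)\,\dif z,
\]
where
\[
C_f(k,z)=\sum_{r:\,f\mid r}\frac{\overline{b_rg(r)}}{\Nm(r)}\left(\frac{\Nm(r)}{R}\right)^{z}\chi_r(k).
\]
As $\sigma\ge1/2$, the coefficient of $\chi_r(k)$ here has modulus at most $R^{-1/2}|b_r|$, by \eqref{gauss}. Cauchy's inequality in $k$ and the definition of $\B_2$ now give
\[
T_L\ll\frac XR\left(\frac KL\right)^{\sigma}\B_2(L,R)\sum_r\tau(r)|b_r|^2,
\]
since $\Gamma$ is absolutely integrable on the line $\Re z=\sigma$. By \eqref{hyp}, it follows that
\[
T_L\ll XK^{\theta}R^{2\varepsilon}\left(\frac KL\right)^{\sigma-\theta}\left(1+\frac LR\right)^{2}\|b\|^2 .
\]
For the $O(\log2R)$ values $L\le K$ we take $\sigma=1/2$. Then $(K/L)^{\sigma-\theta}(1+L/R)^2\le4$, because $\theta\ge1/2$ and $K\le R$. For $L>K$ we take $\sigma=4$. The same expression is then at most $4K/L$, and the sum of this over $L>K$ is bounded. Since $XK^\theta=X^{1-\theta}R^{2\theta}\le M^{1-\theta}N^{2\theta}$, we deduce from \eqref{blocks} that
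\[
T(d,h)\ll N^{3\varepsilon}\left(M+M^{1-\theta}N^{2\theta}\right)\sum_r|a_{dr}|^2 .
\]
When this is inserted in \eqref{gcd}, each $|a_n|^2$ occurs at most $\tau(n)^2\ll N^{\varepsilon}$ times. As $\varepsilon$ is arbitrary, the lemma follows.
\end{proof}

\section{The Fourth Moment Estimate and the Proof of Theorem \ref{mainthm}}\label{final}

By \eqref{trivial}, the hypothesis \eqref{hyp} holds with $\theta=1$. Lemma \ref{transfer} therefore gives
\begin{equation}\label{initial}
\B_2(M,N)\ll N^{\varepsilon}\left(M+N^2\right)
\end{equation}
for $M\ge N$. This remains true for $M<N$, since then $\B_2(M,N)\le\B_2(N,N)$. The next lemma is the step that replaces the recursion.

\begin{lemma}\label{fourth}
The hypothesis \eqref{hyp} holds with $\theta=1/2$.
\end{lemma}

\begin{proof}
Let $M,N\ge1$, let $(a_n)$ be supported on primary square-free $n$ with $\Nm(n)\le N$, and put $A(m)=\sum_na_n\chi_m(n)$. As $\chi_m$ is completely multiplicative,
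\[
A(m)^2=\sum_{0<\Nm(k)\le N^2}c_k\chi_m(k),\qquad c_k=\sum_{n_1n_2=k}a_{n_1}a_{n_2}.
\]
Cauchy's inequality gives $\|c\|^2\le\sum_{n_1,n_2}\tau(n_1n_2)|a_{n_1}a_{n_2}|^2\ll N^\varepsilon\|a\|^4$. Hence, by \eqref{dual} and \eqref{initial},
\[
\sumstar_{\Nm(m)\le M}|A(m)|^4\le\B_2(N^2,M)\|c\|^2\ll(MN)^{\varepsilon}\left(N^2+M^2\right)\|a\|^4 .
\]
There are $O(M)$ values of $m$, so Cauchy's inequality yields
\[
\sumstar_{\Nm(m)\le M}|A(m)|^2\ll M^{1/2}(M+N)^{1+\varepsilon}\|a\|^2 .
\]
The best constant in such an inequality is $\B_1(N,M)$. Thus, by Lemma \ref{symmetry},
\[
\B_1(M,N)\ll M^{1/2}(M+N)^{1+\varepsilon}.
\]
Because of the factor $M^{1/2}$, the passage to $\B_2$ in Lemma \ref{squares} costs only a logarithm:
\[
\B_2(M,N)\ll M^{1/2}(M+N)^{1+\varepsilon}\sum_{0<\Nm(\ell)\le M^{1/2}}\frac1{\Nm(\ell)}\ll M^{1/2}(M+N)^{1+2\varepsilon}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
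By \eqref{dual}, we have to bound $\B_1(N,M)$. Put $U=\max\{M,N\}$ and $V=\min\{M,N\}$. Lemma \ref{fourth} allows us to take $\theta=1/2$ in Lemma \ref{transfer}. Together with Lemma \ref{symmetry}, this gives
\[
\B_1(N,M)\le2\B_1(U,V)\le2\B_2(U,V)\ll V^{\varepsilon}\left(U+U^{1/2}V\right).
\]
Since $U^{1/2}V=\min\{M^{1/2}N,MN^{1/2}\}$, this proves \eqref{main}, and hence \eqref{GZbound}.
\end{proof}

Finally, suppose that $\chi_n$ is replaced throughout by $\chi_n^2$. Then \eqref{recip} holds with both signs equal to $1$, and \eqref{gauss} holds because $\chi_\varpi^2$ is non-principal. Apart from periodicity and multiplicativity, these are the only properties of the symbol that we have used. Theorem \ref{mainthm} therefore also holds for $\leg{n}{m}_4^2$, which is the form required in \cite[Section 6]{GZ}.

\end{document}
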